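\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The Statistical Threshold for Counting Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when it is possible, with unlimited computation, to tell how many small communities are planted in a Gaussian matrix or a random graph. The communities are fixed in number, have arbitrary proportions, and together contain about $k$ of the $n$ nodes, where $1\ll k\ll n$. For $\ell$ against $\ell'$ equal communities in the planted submatrix model with signal $\lambda$, the total variation distance between the hypotheses jumps from $0$ to $1$ at $\lambda^2k\max(\ell,\ell')=4\log(n/k)$. The lower bound holds also where both hypotheses are easily distinguished from pure noise.
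\end{abstract}

\section{Introduction}
The planted submatrix and planted dense subgraph models describe a large network in which a small set of nodes interacts more strongly than the rest. For a single community two statistical questions have sharp answers. The limits of \emph{detection}, that is, of testing against pure noise, were found by \citet{BI13} and \citet{ACV14}. The limits of \emph{recovery} were found by \citet{HWX17}, and \citet{NWZ20} and \citet{BMR20} showed that in sparse Gaussian models recovery sets in abruptly. For a community of $k$ out of $n$ nodes with $k$ well above $n^{2/3}$, detection is much easier than recovery, because the sum of all observations already reveals that something has been planted.

That sum says nothing about what has been planted. \citet{RSWY23} therefore introduced the problem of \emph{counting} communities. It asks to test between two planted models that have different numbers of communities but the same expected degrees. They located the threshold for tests based on low-degree polynomials up to logarithmic factors, and \citet{SGSW26} recently found its exact constant. These papers address two questions: whether counting is easier than finding, and whether its difficulty depends on the two numbers being compared. For low-degree tests both answers are negative.

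The lower bounds in these papers concern a restricted class of tests. As far as we know, the threshold for arbitrary tests has remained open, and no lower bound is available other than what follows from comparing each hypothesis with pure noise. For large $k$ that comparison misses the threshold by a power of $n$. The usual second moment method needs a reference law with independent entries. This is also the setting of the degree-matched problem of \citet{JKTZ23}, and of the relation between testing and recovery that \citet{MSS24} establish for sparse block models. In the counting problem both hypotheses are mixtures over exponentially many labellings.

We find the threshold, with its exact constant, for Gaussian and for Bernoulli observations and for communities of arbitrary fixed proportions (Theorem~\ref{thm:count}). Two models become distinguishable exactly when the smallest community on which they disagree reaches its own recovery threshold. Hence the statistical threshold, unlike the low-degree one, depends on the numbers being compared. The theorem is derived from a more general fact: when all hidden nodes have the same expected degree, their internal block structure cannot be detected until a positive fraction of them can be located (Theorem~\ref{thm:general}). For the lower bound we join the two planted models by a path, bound the Kullback--Leibler divergence by the size of a posterior mean along the path, and control this posterior mean by removing one node.

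Section~\ref{sec:model} defines the models. Section~\ref{sec:main} presents the two main tools, states the theorems and discusses their assumptions. Examples follow in Section~\ref{sec:app} and open questions in Section~\ref{sec:disc}. The Appendix contains the proofs.

\section{The Hidden Block Model}\label{sec:model}
There are $n$ nodes, of which about $k=k_n$ are hidden. We write
\[
\rho=k/n,\qquad L=\log(n/k),
\]
and assume throughout that $k\to\infty$ and $\rho\to0$. A \emph{structure} is a pair $H=(\pi,K)$, where $\pi$ is a positive probability vector on $\{1,\dots,M\}$ and $K$ is a symmetric nonnegative $M\times M$ matrix. We set $K_{ab}=0$ if $a=0$ or $b=0$. The data are generated in two steps.
\begin{enumerate}
\item The labels $\sigma_1,\dots,\sigma_n$ are independent, with $\P(\sigma_i=0)=1-\rho$ and $\P(\sigma_i=a)=\rho\pi_a$ for $a\ge1$. The \emph{hidden set} is $S=\supp\sigma=\{i:\sigma_i\ne0\}$.
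\item Given $\sigma$, the entries $Y_e$ are independent. The entry $e=(i,j)$ has law $p_z$ with \emph{amplitude} $z=K(\sigma_e):=K_{\sigma_i\sigma_j}$.
\end{enumerate}
In the \emph{Gaussian model} the entries are indexed by $i\le j$, and $p_z=N(\lambda z,1)$. In the \emph{Bernoulli model} they are indexed by $i<j$, and $p_z=\mathrm{Bernoulli}(q+sz)$; here we define $\lambda=s/\sqrt{q(1-q)}$. The positive numbers $\lambda,q,s$ may depend on $n$. In the Bernoulli model we assume that, for the structures considered,
\begin{equation}\label{eq:assume}
s=O(q),\qquad \limsup_{n}\,\bigl(q+s\max_{a,b}K_{ab}\bigr)<1 .
\end{equation}
We fix a constant $B>\max K_{ab}$, which in the Bernoulli model satisfies $\limsup(q+sB)<1$. The letters $c,C$ stand for positive constants that do not depend on $n$, and inequalities are asserted for large $n$.

The law of $Y$ is denoted by $\P_H$, and the law with all amplitudes zero by $\P_\emptyset$. A structure is \emph{balanced} if $\sum_bK_{ab}\pi_b=1$ for all $a\geq1$, so that all hidden nodes have the same expected degree. The simplest balanced structure is the single community $H_1$, with $M=1$ and $K=1$. More generally, a positive probability vector $x$ defines the balanced structure
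\[
H_x=\bigl(x,\ \mathrm{Diag}(1/x_1,\dots,1/x_M)\bigr),
\]
which consists of $M$ communities of expected sizes $kx_a$. These are the models of \citet{RSWY23}. For uniform $x$ they are the models of \citet{SGSW26}.

Let $I(z)=\KL(p_z\|p_0)$, which equals $\lambda^2z^2/2$ in the Gaussian model. For a vector $t$ with $0\le t\le\pi$ coordinatewise, put $|t|=\sum_at_a$ and
\[
\Psi(t)=\frac{k}{2L}\sum_{a,b}t_at_bI(K_{ab}).
\]
A set containing $kt_a$ nodes of each label $a$ carries information about $kL\Psi(t)$, and the entropy of its location is about $kL|t|$. We compare the two by means of
\[
\Gamma(H)=\max_{0\le t\le\pi,\ t\ne0}\frac{\Psi(t)}{|t|},\qquad
F(H)=\max_{0\le t\le\pi}\bigl(\Psi(t)-|t|\bigr).
\]
For $H_x$ these quantities are explicit. With
\[
J(u)=\frac{k\,u\,I(1/u)}{2L}
\]
we have $\Psi(t)=\sum_at_a^2J(x_a)/x_a$, and therefore
\begin{equation}\label{eq:diag}
\Gamma(H_x)=\max_aJ(x_a),\qquad F(H_x)=\sum_ax_a\bigl(J(x_a)-1\bigr)_+ .
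\end{equation}

\begin{lem}\label{lem:basic}
We have $I(0)=I'(0)=0$ and $c\lambda^2\le I''\le C\lambda^2$ on $[0,B]$. Moreover, for a fixed balanced structure $H$:
\begin{enumerate}[label=(\roman*)]
\item $c\lambda^2k/L\le\Gamma(H_1)\le\Gamma(H)\le C\lambda^2k/L$. If $K$ is not constant, then $\Gamma(H)\ge(1+c)\Gamma(H_1)$.
\item $F(H)=0$ if $\Gamma(H)\le1$, and $F(H)\ge c\,(\Gamma(H)-1)$ otherwise.
\item $J(u)\ge(1+c)J(u')$ for fixed $1/B\le u<u'\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
The second derivative of $I$ is $\lambda^2$ or $s^2/((q+sz)(1-q-sz))$, so the first claim follows from \eqref{eq:assume}. We have $\Gamma(H_1)=kI(1)/(2L)$ and $\Psi(t)\le C|t|^2\lambda^2k/L$. Since $\sum\pi_a\pi_bK_{ab}=1$, strong convexity gives
\[
\sum\pi_a\pi_bI(K_{ab})\ge I(1)+c\lambda^2\sum\pi_a\pi_b(K_{ab}-1)^2 .
\]
Taking $t=\pi$ proves (i). If $t$ attains $\Gamma(H)$, then $\Gamma(H)\le C|t|\lambda^2k/L$, so $|t|\ge c$ by (i). Together with $F(H)\ge(\Gamma(H)-1)|t|$ this gives the second part of (ii); the first is immediate. Finally,
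$(I(z)/z)'=z^{-2}\int_0^zyI''(y)\,dy\ge c\lambda^2$ and $I(z)/z\le C\lambda^2$, which gives (iii).
\end{proof}

\section{Testing Between Two Planted Models}\label{sec:main}
Section~\ref{sec:problem} formulates the problem. Sections~\ref{sec:integrated} and~\ref{sec:path} give the tools used above and below the threshold, respectively, and Section~\ref{sec:results} states the theorems.

\subsection{The testing problem}\label{sec:problem}
Given two balanced structures $H$ and $H'$, with all other parameters equal, we must decide from $Y$ which of them generated the data. The smallest possible sum of the two error probabilities is $1-\TV(\P_H,\P_{H'})$. Thus a consistent test exists if the total variation distance tends to one, and no test improves on guessing if it tends to zero.

The sum of the entries separates $\P_H$ from $\P_\emptyset$ as soon as $\lambda k^2\gg n$. Our threshold lies at $\lambda^2\asymp L/k$, where this condition holds for all $k\ge n^{2/3}$. In that range both hypotheses are asymptotically singular with respect to $\P_\emptyset$, and they have to be compared with each other directly.

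\subsection{The integrated likelihood}\label{sec:integrated}
Let $h_z=dp_z/dp_0$. The log likelihood ratio of a labelling $\tau\in\{0,\dots,M\}^n$ and the integrated likelihood ratio are
\[
\Lambda(\tau)=\sum_e\log h_{K(\tau_e)}(Y_e),\qquad
Z=\frac{d\P_H}{d\P_\emptyset}=\sum_\tau\P(\sigma=\tau)\,e^{\Lambda(\tau)} .
\]
On the exponential scale $kL$, integrating over the labels provides no more evidence than maximizing over them, and the amount of evidence is $F(H)$.

\begin{lem}\label{lem:free}
Suppose that $\lambda^2k=O(L)$, and let $\eta>0$.
\begin{enumerate}[label=(\roman*)]
\item $\P_H\bigl(\log Z>(F(H)+\eta)kL\bigr)\to0$.
\item There are a set $\mathcal T$ of labellings, each supported on at most $k$ nodes, and a level $\Lambda_*$ such that
\[
\P_H\Bigl(\max_{\tau\in\mathcal T}\Lambda(\tau)\ge\Lambda_*\Bigr)\to1,\qquad
|\mathcal T|\,e^{-\Lambda_*}\le e^{-(F(H)-\eta)kL}.
\]
\item If $\liminf|F(H)-F(H')|>0$, then $\TV(\P_H,\P_{H'})\to1$.
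\end{enumerate}
\end{lem}

\subsection{From testing to estimation}\label{sec:path}
Lemma~\ref{lem:free} has an error of $o(kL)$ in the log likelihood, whereas indistinguishability requires an error of $o(1)$. The next lemma provides this precision. It shows that two planted laws are close if one signal can be deformed into the other in a direction that cannot be estimated, even when the signal is slightly amplified.

\begin{lem}\label{lem:path}
Let $\sigma$ be any random variable with finitely many values, and let $\delta\in(0,1]$. Let $z_e(\theta,\sigma)\in[0,e^{-\delta}B]$ be continuously differentiable in $\theta\in[0,1]$, with derivative $\dot z_e$. Write $P^\theta$ for the law of $Y$ with amplitudes $z_e(\theta,\sigma)$, and $\E_\theta$ for expectation over $(\sigma,Y)$ with amplitudes $e^{\delta(1-\theta)}z_e(\theta,\sigma)$. Then
\[
\KL(P^1\|P^0)\le\frac{C\lambda^2}{\delta}\int_0^1\sum_e
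\E_\theta\Bigl[\bigl(\E_\theta[\dot z_e(\theta,\sigma)\mid Y]\bigr)^2\Bigr]\,d\theta .
\]
\end{lem}

The proof differentiates the relative entropy along two evolutions that share a noise term. For diffusions this technique is well known; see \citet{BRS16}, and \citet{BGL01} for a related bound on the entropy after Gaussian smoothing. Its advantage here is that every term on the right involves a single model and its own posterior distribution.

\subsection{Threshold results and assumptions}\label{sec:results}
The first theorem compares an arbitrary balanced structure with a single community.

\begin{thm}[detecting internal structure]\label{thm:general}
Let $H=(\pi,K)$ be a fixed balanced structure, in the Gaussian or the Bernoulli model.
\begin{enumerate}[label=(\roman*)]
\item If $\limsup\Gamma(H)<1$, then $\TV(\P_H,\P_{H_1})\to0$. Moreover, $\E_H|\widehat S\cap S|=o(k)$ for every estimator $\widehat S$ with $|\widehat S|\le k$.
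\item If $\liminf\Gamma(H)>1$ and $K$ is not constant, then $\TV(\P_H,\P_{H_1})\to1$. Moreover, whether or not $K$ is constant, some estimator with $|\widehat S|\le k$ satisfies $\P_H(|\widehat S\cap S|\ge ck)\to1$.
\end{enumerate}
\end{thm}

The second theorem solves the counting problem. It applies to all pairs of proportion vectors, including those of equal length.

\begin{thm}[counting communities]\label{thm:count}
Let $x$ and $x'$ be fixed positive probability vectors that are not rearrangements of each other. Let $x_*$ be the smallest number that occurs in $x$ and $x'$ with different multiplicities. In the Gaussian and in the Bernoulli model:
\begin{enumerate}[label=(\roman*)]
\item If $\limsup J(x_*)<1$, then $\TV(\P_{H_x},\P_{H_{x'}})\to0$.
\item If $\liminf J(x_*)>1$, then $\TV(\P_{H_x},\P_{H_{x'}})\to1$.
\end{enumerate}
\end{thm}

With $d(\cdot\|\cdot)$ the Kullback--Leibler divergence between Bernoulli laws, the threshold $J(x_*)=1$ reads
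\[
\lambda^2k=4x_*\log\frac nk
\qquad\text{and}\qquad
kx_*\,d\Bigl(q+\frac s{x_*}\,\Big\|\,q\Bigr)=2\log\frac nk
\]
in the two models. This is the recovery threshold of \citet{HWX17} for a lone community of size $kx_*$ and amplitude $1/x_*$. By \eqref{eq:diag} the communities become visible in order of increasing size. \citet{LPRZ25} describe a similar succession of thresholds for the recovery of a planted subgraph.

The closest earlier result is the following theorem of \citet{SGSW26}, for $\ell$ against $\ell'$ equal communities in the Gaussian model. If $\rho\to0$ and $\lambda\le(1-\eps)/(\rho\sqrt{en})$, then no polynomial of degree at most $c\lambda^{-2}$ strongly separates the hypotheses. If $\lambda\ge(1+\eps)/(\rho\sqrt{en})$ and $\log^7n\ll k\ll n/\log^7n$, then a polynomial of degree $O(\log n)$ does. In terms of $\lambda^2$, our threshold is smaller by a factor of order $\rho\log(1/\rho)$. Theorem~\ref{thm:count} thus gives the exact lower boundary of the region in which counting is possible but conjectured to be computationally hard. For polynomials, beating a random guess needs less signal than consistent testing. For arbitrary tests the two tasks have the same threshold.

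No rate is required in the assumptions $k\to\infty$ and $k/n\to0$. Condition \eqref{eq:assume} allows $q\to0$, and it includes the introductory example of \citet{RSWY23}. Balance is the normalization that defines their problem. In our proof it ensures that the direction of the path has mean zero over the label of each hidden node.

\section{Application}\label{sec:app}
We evaluate the thresholds for equal communities in Section~\ref{sec:equal}, and for two other configurations in Section~\ref{sec:other}.

\subsection{Communities of equal size}\label{sec:equal}
For $\ell$ against $\ell'$ equal communities we have $x_*=1/\max(\ell,\ell')$. The Gaussian threshold is
\[
\lambda^2k=\frac{4\log(n/k)}{\max(\ell,\ell')}.
\]
Telling $1$ from $100$ communities is therefore exactly as hard as telling $99$ from $100$. Either task needs a value of $\lambda^2$ that is fifty times smaller than for telling $1$ from $2$.

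The example of \citet{RSWY23} is a graph with background edge probability $q$. It contains either one community of size $k$ with edge probability $2q$, or two of size $k/2$ with edge probability $3q$. For $q\to0$ the threshold is
\[
kq=\frac{4}{3\log3-2}\,\log\frac nk\approx3.09\log\frac nk .
\]
In the model with one community, no positive fraction of its members can be found until $kq$ reaches $2\log(n/k)/(2\log2-1)\approx5.18\log(n/k)$. Between these values one can establish that there is a single community without being able to locate it.

\subsection{Unequal and bipartite structures}\label{sec:other}
Counting can also be harder than finding a community. Take $x=(0.1,\,0.9)$ and $x'=(0.1,\,0.45,\,0.45)$ in the Gaussian model. Under either hypothesis a positive fraction of the hidden nodes can be found once $\lambda^2k$ exceeds $0.4L$. The hypotheses nevertheless remain indistinguishable up to $\lambda^2k=1.8L$.

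Theorem~\ref{thm:general} is not confined to assortative structures. For $\pi=(1/2,1/2)$, $K_{11}=K_{22}=0$ and $K_{12}=2$, the Gaussian model has $\Gamma(H)=\lambda^2k/(2L)$. A hidden bipartite pattern can thus be told from a homogeneous community from $\lambda^2k=2L$ onwards, and not before.

\section{Discussion}\label{sec:disc}
Three regimes are not covered by our theorems. The first is $k\asymp n$, where the degrees already carry information about individual labels and our contraction argument loses its small parameter. The second is the Bernoulli model with $s\gg q$. The third is a growing number of communities, where the answer must eventually change. Indeed, \citet{RSWY23} show that a linear statistic distinguishes $1$ from $\ell$ Gaussian communities when $\ell^2\lambda^2k^2/n\to\infty$, and for $\ell\gg n/k$ this happens below the threshold of Section~\ref{sec:equal}. Lemma~\ref{lem:path} makes no assumption on the law of the finite latent variable, so it may also be useful for other pairs of planted models.

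\appendix
\section{Proofs}
We treat the region above the threshold first and the region below it second. In each part the proofs of the theorems precede the lemmas on which they rely. The lemmas do not use the theorems.

Let $Z_m$ be the part of the sum defining $Z$ that comes from labellings with $|S\cap\supp\tau|=m$. Brackets $\la\cdot\ra$ denote posterior expectation given $Y$. Inside brackets, $\sigma^1$ and $\sigma^2$ are independent draws from the posterior, and
\[
R=|\supp\sigma^1\cap\supp\sigma^2| .
\]
The triple $(Y,\sigma^1,\sigma^2)$ has the same law as $(Y,\sigma,\sigma^2)$.

\subsection{Above the threshold}
The signal can be weakened without knowing the structure. In the Gaussian model, replace $Y_e$ by $\alpha Y_e+\sqrt{1-\alpha^2}\,N_e$, with independent standard normal $N_e$. In the Bernoulli model, keep each $Y_e$ with probability $\alpha$, and otherwise redraw it from $p_0$. Both operations replace $\lambda$ by $\alpha\lambda$. They preserve \eqref{eq:assume} and the constants of Lemma~\ref{lem:basic}, and they cannot increase total variation distance. The quantities $\Gamma$ and $J$ are continuous in $\alpha$ and vanish at $\alpha=0$.

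\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
After weakening the signal we may assume that $\Gamma(H)=1+\eps$, for a fixed $\eps>0$ that is as small as we like. Lemma~\ref{lem:basic} gives $\lambda^2k=O(L)$ and $F(H)\ge c\eps$. If $K$ is not constant and $\eps$ is small, it also gives $\Gamma(H_1)\le1$, so that $F(H_1)=0$. The first assertion now follows from Lemma~\ref{lem:free}(iii).

For the second, let $\widehat S$ be the support of a maximizer of $\Lambda$ over the set $\mathcal T$ of Lemma~\ref{lem:free}(ii). By \eqref{eq:crude} below and Markov's inequality, the probability that some $\tau\in\mathcal T$ has both $|S\cap\supp\tau|\le\gamma k$ and $\Lambda(\tau)\ge\Lambda_*$ is at most
\[
|\mathcal T|\,e^{-\Lambda_*+B^2\lambda^2\gamma^2k^2}\le e^{-(F(H)-\eta-C\gamma^2)kL}.
\]
This tends to zero for small fixed $\eta$ and $\gamma$. The maximum is at least $\Lambda_*$ with probability tending to one, and hence $\P_H(|\widehat S\cap S|>\gamma k)\to1$.
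\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(ii)]
Weaken the signal so that $J(x_*)=1+\eps$. Then $\lambda^2k=O(L)$. For small $\eps$, Lemma~\ref{lem:basic}(iii) shows that $J(u)\le1$ for every coordinate $u>x_*$ of $x$ or $x'$. Such coordinates contribute nothing to $F$ in \eqref{eq:diag}. The coordinates below $x_*$ contribute equally to $F(H_x)$ and $F(H_{x'})$. Thus $|F(H_x)-F(H_{x'})|\ge x_*\eps$, and Lemma~\ref{lem:free}(iii) applies.
\end{proof}

\begin{lem}\label{lem:entry}
Let $z,z'\in[0,B]$, let $y\sim p_z$, and put $X=\log h_{z'}(y)$. Then
\[
\E e^X\le e^{\lambda^2zz'},\qquad \E X\le I(z),\qquad
\log\E e^{u(X-\E X)}\le C\lambda^2u^2\quad(|u|\le1).
\]
In particular, if $|S\cap\supp\tau|=m$, then
\begin{equation}\label{eq:crude}
\E_H\bigl[e^{\Lambda(\tau)}\mid\sigma\bigr]\le e^{B^2\lambda^2m^2}.
\end{equation}
\end{lem}

\begin{proof}
In the Gaussian model $h_z(y)=e^{\lambda zy-\lambda^2z^2/2}$. In the Bernoulli model $h_z(y)=1+\lambda z\tilde y$, where $\tilde y=(y-q)/\sqrt{q(1-q)}$. Hence $\E e^X$ equals $e^{\lambda^2zz'}$ or $1+\lambda^2zz'$. At most $m^2$ entries have nonzero amplitude under both $\sigma$ and $\tau$, which gives \eqref{eq:crude}. Next, $\E X=I(z)-\KL(p_z\|p_{z'})\le I(z)$.

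The third bound is immediate in the Gaussian model. In the Bernoulli model $X$ is a constant plus $gy$, where $0\le g\le Cs/q\le C$. The logarithm of the moment generating function of $X-\E X$ is then at most $(q+sz)(e^{ug}-1-ug)\le Cu^2s^2/q$.
\end{proof}

In the next lemma $\pi$ is fixed, but $K$ may be any symmetric matrix with entries in $[0,B]$. It need not be balanced and may depend on $n$, and all bounds are uniform in $K$. For $\eta\in(0,1)$, let $G_\eta$ be the event that every label $a\ge1$ occurs at most $(1+\eta)\pi_ak$ times. Chernoff's bound gives $\P(G_\eta^c)\le e^{-c_\eta k}$, for some $c_\eta>0$.

\begin{lem}\label{lem:slices}
Suppose that $\lambda^2k\le C_0L$. Let $m_0\in[1,k]$ satisfy $\log(k/m_0)=o(L)$, and let $\sigma\in G_\eta$. With conditional probability at least $1-e^{-c_\eta m_0L}$ given $\sigma$, the following hold for all $m\ge m_0$:
\begin{align}
\log Z_m&\le F(H)\,kL+C\eta mL,\label{eq:sliceF}\\
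\log Z_m&\le-(\eps/2-C\eta)\,mL\qquad\text{if }\Gamma(H)\le1-\eps.\label{eq:sliceG}
\end{align}
The constant $C$ does not depend on $\eta$.
\end{lem}

\begin{proof}
Only $m\le|S|\le2k$ matters. For $T\subset S$, let $\Lambda_T(\tau)$ be the part of $\Lambda(\tau)$ that comes from entries with both indices in $T$, and let $I_T$ be the sum of $I(K(\sigma_e))$ over these entries.

Fix $T$ with $|T|=m$ and a labelling $\tau$ of $T$. Because $\lambda^2m^2\le2C_0mL$, Lemma~\ref{lem:entry} with $u=c\eta$ gives
\[
\P_H\bigl(\Lambda_T(\tau)>I_T+\eta mL\mid\sigma\bigr)\le e^{-u\eta mL+C\lambda^2u^2m^2}\le e^{-c'\eta^2mL}.
\]
The number of pairs consisting of such a set $T$ and a labelling $T\to\{1,\dots,M\}$ is at most $(2eMk/m)^m=e^{o(mL)}$, uniformly in $m\ge m_0$. Hence $\Lambda_T(\tau)\le I_T+\eta mL$ for all these pairs, except with probability $e^{-c_\eta mL}$.

Now let $\tau$ be a labelling of all nodes with $S\cap\supp\tau=T$. Every entry that contributes to $\Lambda(\tau)-\Lambda_T(\tau)$ has an index outside $S$, and so has law $p_0$. The variable
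\[
W_m=\sum_{T\subset S,\,|T|=m}\ \sum_{\tau:\,S\cap\supp\tau=T}\P(\sigma=\tau)\,e^{\Lambda(\tau)-\Lambda_T(\tau)},
\]
in which $\P(\sigma=\tau)$ is the prior weight of $\tau$, therefore has conditional mean at most $\binom{|S|}m\rho^m\le e^{-mL+o(mL)}$. By Markov's inequality $W_m\le e^{-(1-\eta)mL}$, except with probability $e^{-\eta mL/2}$. We sum the exceptional probabilities over $m\ge m_0$, and obtain with the stated probability
\[
\log Z_m\le\max_{T\subset S,\,|T|=m}I_T-mL+2\eta mL .
\]

Let a maximizing $T$ contain $m_a$ nodes of label $a$, and set $t_a=m_a/((1+\eta)k)$. Then $t\le\pi$ and $m/2\le k|t|\le m$. Since $\Psi(t)\le C|t|$ and $\lambda^2=o(L)$,
\[
I_T\le(1+\eta)^2kL\,\Psi(t)+C\lambda^2m\le kL\,\Psi(t)+C\eta mL .
\]
It follows that $\log Z_m\le kL(\Psi(t)-|t|)+C\eta mL$, which implies both bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
(i) Fix a small $\gamma>0$. By \eqref{eq:crude}, the sum $\sum_{m<\gamma k}Z_m$ has mean at most $e^{C\gamma^2kL}$. It is thus at most $e^{2C\gamma^2kL}$ with probability tending to one. Apply Lemma~\ref{lem:slices} with $m_0=\gamma k$ and with $\gamma$ in place of $\eta$. With probability tending to one, the remaining terms add up to at most $2k\,e^{(F(H)+C\gamma)kL}$. As $F(H)\ge0$ and $\gamma$ is arbitrary, (i) follows.

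(ii) Let $t$ attain $F(H)$. Let $\mathcal T$ consist of the labellings with exactly $m_a=\lfloor(1-\gamma)t_ak\rfloor$ nodes of each label $a\ge1$. Since $m\log(ek/m)\le k$,
\[
\log|\mathcal T|\le\sum_{a:\,m_a>0}m_a\log(en/m_a)\le kL|t|+Mk .
\]
The number $I_*=\sum_eI(K(\tau_e))$ is the same for all $\tau\in\mathcal T$, and it equals $(1-\gamma)^2kL\Psi(t)+O(L)$. Put $\Lambda_*=I_*-\gamma kL$. The bound on $|\mathcal T|e^{-\Lambda_*}$ then holds if $\gamma$ is small enough.

With probability tending to one, every label $a$ occurs at least $m_a$ times in $\sigma$. In that case choose, as a function of $\sigma$, a labelling $\tau\in\mathcal T$ that agrees with $\sigma$ on $\supp\tau$. Given $\sigma$, the variable $\Lambda(\tau)$ has mean $I_*$ and, by Lemma~\ref{lem:entry}, variance $O(\lambda^2k^2)=O(kL)$. Chebyshev's inequality completes the proof of (ii).

(iii) Passing to subsequences and exchanging the structures if necessary, we may assume that $F(H)\ge F(H')+3\eta$ for some $\eta>0$. Let $\mathcal E$ be the event in (ii) for $H$. Then $\P_H(\mathcal E)\to1$, and Markov's inequality gives $\P_\emptyset(\mathcal E)\le|\mathcal T|e^{-\Lambda_*}$. By (i) applied to $H'$,
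\[
\P_{H'}(\mathcal E)\le o(1)+e^{(F(H')+\eta)kL}\,\P_\emptyset(\mathcal E)\le o(1)+e^{-\eta kL}.\qedhere
\]
\end{proof}

\subsection{Below the threshold}
For a balanced structure $H=(\pi,K)$, put $U_{ab}=K_{ab}-1$ for $a,b\ge1$, and $U_{ab}=0$ if $a=0$ or $b=0$. Balance means that $U\pi=0$. We write $r(1+\theta U)$ for the $M\times M$ matrix with entries $r(1+\theta U_{ab})$. As always, the amplitude is zero when one of the labels is zero.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Choose $\eps>0$ such that $\Gamma(H)\le1-2\eps$ for large $n$. By Lemma~\ref{lem:basic}, $\lambda^2k\le C_0L$ for some $C_0$.

\emph{Recovery.} Lemma~\ref{lem:overlap} and the Cauchy--Schwarz inequality give
$\E_H\la R\ra\le\gamma k+(\E|S|^2)^{1/2}e^{-ck/2}$ for every fixed $\gamma$. Hence $\E_H\la R\ra=o(k)$. Since $\la R\ra=\sum_i\la\1_{i\in S}\ra^2$,
\[
\E_H|\widehat S\cap S|=\E_H\sum_{i\in\widehat S}\la\1_{i\in S}\ra\le\sqrt{k\,\E_H\la R\ra}=o(k).
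\]

For the total variation distance it suffices to consider the following two cases, by passing to subsequences.

\emph{Case $k\ge L^2$.} We apply Lemma~\ref{lem:path} to the amplitudes given by the matrix $1+\theta U$. Then $P^0=\P_{H_1}$, $P^1=\P_H$ and $\dot z_e=U(\sigma_e)$. The expectation $\E_\theta$ refers to the structure $(\pi,r(1+\theta U))$ with $r=e^{\delta(1-\theta)}$, whose amplitudes lie in $[0,B]$ if $\delta$ is small. Because $I$ is convex and $I'\le C\lambda^2$,
\[
\Gamma\bigl(\pi,r(1+\theta U)\bigr)\le(1-\theta)\Gamma(H_1)+\theta\,\Gamma(H)+C\delta\lambda^2k/L\le1-\eps
\]
for a small fixed $\delta$ and all $\theta$. Lemma~\ref{lem:cavity} therefore applies along the whole path, and
\[
\KL(\P_H\|\P_{H_1})\le C\lambda^2k\sqrt\rho\le C\sqrt\rho\,\log(1/\rho)\to0 .
\]
Pinsker's inequality gives the assertion.

\emph{Case $k<L^2$.} We show that $\TV(\P_H,\P_\emptyset)\to0$. This is enough, as the same argument applies to $H_1$. Since $\log k=o(L)$, we may take $m_0=1$ in \eqref{eq:sliceG}, and find that $Z-Z_0\to0$ in $\P_H$-probability. Furthermore $\E_HZ_0\le1$ by \eqref{eq:crude}, and $\E_H(1/Z)=1$. For fixed $\gamma>0$, the event $\mathcal A=\{Z-Z_0\le\gamma\}$ thus satisfies
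\[
\E_H\bigl[(Z+1/Z-2)\1_{\mathcal A}\bigr]\le2+\gamma-2\P_H(\mathcal A)=\gamma+o(1).
\]
The function $Z+1/Z-2$ is nonnegative, and bounded away from zero outside every neighbourhood of $Z=1$. Hence $Z\to1$ in $\P_H$-probability, and $\TV(\P_H,\P_\emptyset)=\E_H(1-1/Z)_+\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(i)]
The coordinates smaller than $x_*$ are the same in $x$ and $x'$. Give them the same labels in both models, and let $\beta<1$ be their sum. We reveal the members of the corresponding communities, which can only increase the total variation distance. The revealed sets have the same law under both hypotheses. Given these sets, the entries involving a revealed node also have the same law under both hypotheses, and are independent of the other entries.

With probability tending to one, the number $n'$ of remaining nodes lies in $[n-2k,n]$. Conditionally, the data on these nodes follow the community model with parameters
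\[
\rho'=\frac{\rho(1-\beta)}{1-\rho\beta},\qquad \lambda'=\frac{\lambda}{1-\beta},
\]
and with the remaining proportions divided by $1-\beta$. In the Bernoulli model $q$ is unchanged and $s'=s/(1-\beta)$. The parameters $n',\rho',\lambda'$ are common to the two hypotheses.

The law of an entry inside a remaining community is unchanged. The expected size of the community changes by a factor $1+o(1)$, and $\log(1/\rho')=L+O(1)$. By \eqref{eq:diag} and Lemma~\ref{lem:basic}(iii), both reduced models have $\Gamma\le(1+o(1))J(x_*)$. Theorem~\ref{thm:general}(i) shows that both are within $o(1)$ of the same single-community model. This holds along every sequence $n'\in[n-2k,n]$, and hence uniformly in $n'$. Averaging over the revealed sets finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Put $r=e^{\delta(1-\theta)}$. Let $f_\theta$ be the density of $Y$ with amplitudes $rz_e(\theta,\sigma)$, and $g_\theta$ the density with amplitudes $rz_e(0,\sigma)$. Then $f_0=g_0$, while $f_1$ and $g_1$ are the densities of $P^1$ and $P^0$. Write $\xi=\log(f_\theta/g_\theta)$ and $D(\theta)=\KL(f_\theta\|g_\theta)$. We bound
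\begin{equation}\label{eq:Dprime}
D'(\theta)=\int\xi\,\partial_\theta f_\theta-\int e^{\xi}\,\partial_\theta g_\theta .
\end{equation}

\emph{Gaussian model.} Both densities are finite mixtures of normal densities with identity covariance. This justifies differentiating under the integral and integrating by parts. The standard normal density $\varphi$ satisfies $\mu\varphi(y-\mu)=y\varphi(y-\mu)+\nabla\varphi(y-\mu)$. Consequently
\[
\partial_\theta f_\theta=\delta\dv(yf_\theta+\nabla f_\theta)-\dv(f_\theta V),\qquad
\partial_\theta g_\theta=\delta\dv(yg_\theta+\nabla g_\theta),
\]
where $V_e(y)=\lambda r\,\E_\theta[\dot z_e\mid Y=y]$. Substitution in \eqref{eq:Dprime} gives
\[
D'(\theta)=\E_\theta\bigl[V\cdot\nabla\xi-\delta|\nabla\xi|^2\bigr]\le\frac{\E_\theta|V|^2}{4\delta}.
\]

\emph{Bernoulli model.} Let $y_{-e}$ denote the entries other than $e$. Let $a_e$ and $b_e$ be the conditional probabilities of $Y_e=1$ given $y_{-e}$, under $f_\theta$ and $g_\theta$ respectively. Both lie in $[q,q+sB]$. With $V_e=sr\,\E_\theta[\dot z_e\mid y_{-e}]$, the product rule gives
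\begin{align*}
\partial_\theta f_\theta(y)&=\sum_e(2y_e-1)\,f_\theta(y_{-e})\,\bigl(V_e-\delta(a_e-q)\bigr),\\
\partial_\theta g_\theta(y)&=-\delta\sum_e(2y_e-1)\,g_\theta(y_{-e})\,(b_e-q).
\end{align*}
Hence $D'(\theta)=\sum_e\E_\theta[V_e\Delta(a_e,b_e)-\delta\,\Phi(a_e,b_e)]$, where
\[
\Delta(a,b)=\log\frac{a(1-b)}{b(1-a)},\qquad
\Phi(a,b)=(a-q)\Delta(a,b)-\frac{(b-q)(a-b)}{b(1-b)} .
\]
We have $\Phi(b,b)=0$ and
\[
\partial_a\Phi(a,b)=\Delta(a,b)+\frac{a-q}{a(1-a)}-\frac{b-q}{b(1-b)},
\]
which vanishes at $a=b$. The function $(a-q)/(a(1-a))=(1-q)/(1-a)-q/a$ is increasing, so that $\partial_a^2\Phi\ge1/(a(1-a))$.

By \eqref{eq:assume}, $a(1-a)$ is within a constant factor of $v=q(1-q)$ on $[q,q+sB]$. Thus $\Phi(a,b)\ge c(a-b)^2/v$ and $|\Delta(a,b)|\le C|a-b|/v$, which implies
\[
V_e\Delta-\delta\Phi\le\frac{CV_e^2}{\delta v}.
\]
By Jensen's inequality, $\E_\theta V_e^2$ can only increase if we condition on $Y$ instead of $Y_{-e}$. Finally $s^2/v=\lambda^2$.

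In both models $r\le e$, and integration over $\theta$ gives the lemma.
\end{proof}

The next lemma is an exponential form of the ``nothing'' phase studied by \citet{NWZ20} and \citet{BMR20}. Like Lemma~\ref{lem:slices}, it is uniform over symmetric matrices $K$ with entries in $[0,B]$.

\begin{lem}\label{lem:overlap}
Suppose that $\lambda^2k\le C_0L$ and $\Gamma(H)\le1-\eps$. For every $\gamma\in(0,1)$ there is $c>0$ such that $\E_H\la\1_{R\ge\gamma k}\ra\le e^{-ck}$.
\end{lem}

\begin{proof}
Replacing $\sigma^1$ by $\sigma$ shows that the left side equals $\E_H[\sum_{m\ge\gamma k}Z_m/Z]$. Apply \eqref{eq:sliceG} with $m_0=\gamma k$ and $C\eta\le\eps/4$. Except with probability $e^{-c'k}$, the numerator is at most $e^{-\eps\gamma kL/5}$. For the denominator we have $\P_H(Z<u)=\E_\emptyset[Z\1_{Z<u}]\le u$, and we take $u=e^{-\eps\gamma kL/10}$. On the exceptional events the ratio is at most one.
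\end{proof}

It remains to improve this macroscopic bound to one that is precise enough for Lemma~\ref{lem:path}. We use the cavity method \citep{Tal11}, which \citet{EKJ20} applied to detection against pure noise with a centred prior. Our prior is not centred, and we bound only the overlaps of centred functions of the labels.

\begin{lem}\label{lem:cavity}
Let $U$ be a fixed symmetric matrix with $U\pi=0$. Let $H=(\pi,r(1+\theta U))$ have amplitudes in $[0,B]$, where $r\in[1,B]$ and $\theta\in[0,1]$. If $\lambda^2k\le C_0L$, $\Gamma(H)\le1-\eps$ and $k\ge L^2$, then, uniformly in $r$ and $\theta$,
\[
\sum_{i,j}\E_H\la U_{\sigma_i\sigma_j}\ra^2\le Ck\sqrt\rho .
\]
\end{lem}

\begin{proof}
\emph{The centred overlap.} For $a\ge1$ let $\phi(a)\in\mathbb R^M$ be the $a$th unit vector minus $\pi$, and let $\phi(0)=0$. Then $\sum_a\pi_a\phi(a)=0$ and $|\phi(a)|^2\le2$. Since $U\pi=0$, we have $U_{ab}=\phi(a)^TU\phi(b)$ for all labels $a,b$. Let $\|\cdot\|$ be the Euclidean norm of a matrix or tensor, and put
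\[
\Omega=\sum_i\phi(\sigma_i^1)\phi(\sigma_i^2)^T,\qquad
A=\E\la\|\Omega\|^2\ra=\sum_{i,j}\E\la\phi(\sigma_i)\cdot\phi(\sigma_j)\ra^2 .
\]
The sum in the lemma equals $\E\la\operatorname{tr}(\Omega^TU\Omega U)\ra\le CA$. It thus suffices to prove that $A\le Ck\sqrt\rho$.

\emph{Removing a node.} Let $y$ consist of the entries that involve node $1$, and let $Y'$ consist of the others. Write $\la\cdot\ra'$ for the posterior of $(\sigma_j)_{j\ge2}$ given $Y'$. Inside $\la\cdot\ra'$, the quantities $\Omega$ and $R$ refer to the nodes $2,\dots,n$. Jensen's inequality, applied to each term in the sum defining $A$, gives
\begin{equation}\label{eq:mono}
\E\la\|\Omega\|^2\ra'\le A .
\end{equation}

Let $w_a=(w_a(j))_j$ be the vector of amplitudes of $y$ when $\sigma_1=a\ge1$, and let $w$ be the same vector with $U$ replaced by zero. Thus, for $j\ge2$,
\[
w(j)=r\1_{j\in S},\qquad w_a(j)=w(j)+r\theta U_{a\sigma_j}.
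\]
In the Gaussian model there is one more coordinate, with $w(1)=r$ and $w_a(1)=r+r\theta U_{aa}$. For a vector $v$ of amplitudes put $h_v(y)=\prod_jh_{v(j)}(y_j)$. Let $\E_0$ denote integration over $y$ with independent coordinates of law $p_0$. Relative to that law, the conditional density of $y$ given $Y'$ is
\[
D=1-\rho+\rho\sum_a\pi_a\la h_{w_a}\ra'\ge1-\rho\ge\tfrac12 .
\]

Define $f_a(j)=\phi(a)\cdot\phi(\sigma_j)$ for $j\ge2$. By Bayes' formula, $\la\phi(\sigma_1)\cdot\phi(\sigma_j)\ra=\rho N_j/D$, where
\[
N_j=\sum_a\pi_a\la f_a(j)\,h_{w_a}\ra'=\sum_a\pi_a\la f_a(j)\,(h_{w_a}-h_w)\ra' .
\]
The second equality holds because $w$ does not depend on $a$ and $\sum_a\pi_af_a(j)=0$. Integrating against the density $D$, we obtain
\begin{equation}\label{eq:bayes}
\E\la\phi(\sigma_1)\cdot\phi(\sigma_j)\ra^2=\rho^2\,\E\,\E_0\frac{N_j^2}{D}
\le2\rho^2\sum_a\pi_a\,\E\,\E_0\bigl(\la f_a(j)(h_{w_a}-h_w)\ra'\bigr)^2 .
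\end{equation}

\emph{Expansion of the likelihood.} For finitely many real numbers $\alpha_i$ and amplitude vectors $v_i$,
\begin{equation}\label{eq:tensor}
\E_0\Bigl(\sum_i\alpha_ih_{v_i}\Bigr)^2\le\sum_{p\ge0}\frac{\lambda^{2p}}{p!}\Bigl\|\sum_i\alpha_iv_i^{\otimes p}\Bigr\|^2 .
\end{equation}
In the Gaussian model this is an equality, as $\E_0h_vh_{v'}=e^{\lambda^2v\cdot v'}$. In the Bernoulli model, expand $h_v=\prod_j(1+\lambda v(j)\tilde y_j)$ in the orthonormal products of the $\tilde y_j$. The left side is then the right side with each tensor restricted to its coordinates with distinct indices.

Put $d_a=w_a-w$. For $p\ge1$,
\[
w_a^{\otimes p}-w^{\otimes p}=\sum_{m=0}^{p-1}w_a^{\otimes m}\otimes d_a\otimes w^{\otimes(p-1-m)} .
\]
With superscripts indicating the two posterior draws, each term satisfies
\[
\bigl\|\la f_a\otimes w_a^{\otimes m}\otimes d_a\otimes w^{\otimes(p-1-m)}\ra'\bigr\|^2
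=\bigl\la(f_a^1\cdot f_a^2)(d_a^1\cdot d_a^2)(w_a^1\cdot w_a^2)^m(w^1\cdot w^2)^{p-1-m}\bigr\ra' .
\]
For $j\ge2$, both $f_a(j)$ and $d_a(j)$ are linear functions of $\phi(\sigma_j)$ with bounded coefficients that do not depend on $j$. Hence $|f_a^1\cdot f_a^2|\le C\|\Omega\|$ and $|d_a^1\cdot d_a^2|\le C(1+\|\Omega\|)$. The other two inner products lie in $[0,B^2(R+1)]$. The triangle inequality now gives
\[
\bigl\|\la f_a\otimes(w_a^{\otimes p}-w^{\otimes p})\ra'\bigr\|^2
\le Cp^2\bigl\la(1+\|\Omega\|^2)\,(B^2(R+1))^{p-1}\bigr\ra' .
\]
We insert this in \eqref{eq:tensor} and \eqref{eq:bayes}, noting that the term $p=0$ vanishes. Since $\sum_{p\ge1}p^2u^{p-1}/p!=(1+u)e^u\le e^{2u}$ for $u\ge0$, we find
\[
\sum_{j\ge2}\E\la\phi(\sigma_1)\cdot\phi(\sigma_j)\ra^2\le C\rho^2\lambda^2\,\E\la(1+\|\Omega\|^2)\,\Xi\ra',
\qquad \Xi=e^{2B^2\lambda^2(R+1)} .
\]
For the term $j=1$ we have $\la|\phi(\sigma_1)|^2\ra\le2\rho\sum_a\pi_a\la h_{w_a}\ra'/D$. The argument for \eqref{eq:bayes}, together with $\E_0h_vh_{v'}\le e^{\lambda^2v\cdot v'}$, bounds its second moment by $C\rho^2\E\la\Xi\ra'$. The nodes are exchangeable and $n\rho^2=k\rho$, so that
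\begin{equation}\label{eq:recursion}
A\le Ck\rho\,\E\la\Xi\ra'+Ck\rho\lambda^2\,\E\la(1+\|\Omega\|^2)\,\Xi\ra' .
\end{equation}

\emph{Closing the recursion.} As $\lambda^2k\le C_0L$, we can fix $\gamma>0$ so small that $\Xi\le e^{L/2}=\rho^{-1/2}$ whenever $R<\gamma k$.

To treat $R\ge\gamma k$, note that the nodes $2,\dots,n$ follow the same model with the same $\rho$ and no larger $\Gamma$, so Lemma~\ref{lem:overlap} applies to them. Also $\|\Omega\|\le2R$, and $R\le|\supp\sigma^1|$, which has the law of a variable $N\sim\mathrm{Bin}(n-1,\rho)$. We use that $1+4N^2\le9k^2e^{N/k}$, and that $\E e^{uN}\le e^{2ku}$ for $0\le u\le1$. The choice $u=2/k+4B^2\lambda^2$ is allowed because $\lambda^2\le C_0/L\to0$. By the Cauchy--Schwarz inequality,
\[
\E\la(1+\|\Omega\|^2)\,\Xi\,\1_{R\ge\gamma k}\ra'
\le e^{-ck/2}\Bigl(\E\bigl[(1+4N^2)^2e^{4B^2\lambda^2(N+1)}\bigr]\Bigr)^{1/2}
\le Ck^2e^{CL-ck/2}.
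\]
This tends to zero, since $k\ge L^2$. Combining the two ranges of $R$ with \eqref{eq:mono} and \eqref{eq:recursion}, we arrive at
\[
A\le Ck\sqrt\rho+C\lambda^2k\sqrt\rho\,(1+A).
\]
Here $A$ is finite, $\lambda\le1$, and $\lambda^2k\sqrt\rho\le C_0\sqrt\rho\,\log(1/\rho)\to0$. The term in $A$ on the right can therefore be absorbed on the left, which gives $A\le Ck\sqrt\rho$.
\end{proof}

\end{document}
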